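\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Averages Over Mixed Homogeneous Hypersurfaces in $\R^3$]
{A Short Proof of the Sharp $L^p\to L^q$ Estimates for Averages Over Mixed
Homogeneous Hypersurfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwend determined the exponents for which local averaging over the graph of a
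mixed homogeneous polynomial in $\R^3$ is of restricted weak type. We give a
short, self-contained proof of his theorem, based on one weighted inequality
that is applied to the surface and to its plane sections. The proof yields
strong type bounds on the whole closed range.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the $L^p\to L^q$ mapping properties of the operator
\[
\cT f(z):=\int_{[-1,1]^2}f(z-\Gamma(t))\,dt,\qquad
\Gamma(t):=(t,\varphi(t)),\quad z\in\R^3 .
\]
Here $\varphi$ is a real polynomial that is \emph{mixed homogeneous}: there are
$\kappa_1,\kappa_2>0$ with
$\varphi(\sigma^{\kappa_1}t_1,\sigma^{\kappa_2}t_2)=\sigma\varphi(t)$ for every
$\sigma>0$.

With the affine weight $|\det D^2\varphi|^{1/4}$ inserted, the sharp bounds are
due to Oberlin \cite{Obe} and Gressman \cite{G2}. Without it, homogeneous
polynomials were studied by Ferreyra, Godoy and Urciuolo \cite{FGU,Urc}, convex
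surfaces by Iosevich, Sawyer and Seeger \cite{ISS}, and mixed homogeneous
polynomials by Dendrinos and Zimmermann \cite{DZ}. Schwend \cite{Sch} then found
the exact restricted weak type range for the last class, and his is the only
complete proof known to us. It uses several variants of Christ's method of
refinements \cite{Chr}, two orthogonality arguments modeled on \cite{CDSS}, a
fine study of $\nabla\varphi$ on curved dyadic rectangles, and seven subcases
for one vertex of the range.

The proof below needs none of these. It produces explicit weights for which the
weighted operator is bounded, and the necessary conditions on $(p,q)$ say that
these weights are bounded below. Section \ref{S:overview} describes the argument
and the origin of its ingredients. We first recall the quantities in Schwend's
statement.

\begin{definition}
For a polynomial $P\ne0$, let $\cN(P)$ be the convex hull of the quadrants
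$\alpha+[0,\infty)^2$, where $t^\alpha$ runs over the monomials of $P$. The
\emph{Newton distance} $d(P)$ is the least $c$ with $(c,c)\in\cN(P)$. Put
$\varphi_{R1}:=\varphi-\varphi(0,t_2)$ and
$\varphi_{R2}:=\varphi-\varphi(t_1,0)$. Let $o(\varphi)$ be the largest
multiplicity of a real factor of $\varphi$ that is irreducible over $\C$. We
write
\[
d:=d(\varphi),\qquad d_R:=\max\{d(\varphi_{R1}),d(\varphi_{R2})\},\qquad
h:=\max\{d,o(\varphi)\}.
\]
We call $\varphi$ \emph{linearly adapted} if no factor $t_2-\lambda t_1$ with
$\lambda\in\R\setminus\{0\}$ has multiplicity greater than $d$. This is
automatic unless $\varphi$ is homogeneous.
\end{definition}

\begin{theorem}\label{main}
Suppose that the mixed homogeneous polynomial $\varphi$ is linearly adapted,
satisfies $\nabla\varphi(0)=0$, and is not a constant multiple of a power of a
linear form. For $1\le p,q\le\infty$ the following are equivalent.
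\begin{enumerate}
\item[(i)] $\cT$ is bounded from $L^p(\R^3)$ to $L^q(\R^3)$.
\item[(ii)] $\cT$ is of restricted weak type $(p,q)$.
\item[(iii)] All of the following hold:
\begin{align*}
\tfrac1q&\le\tfrac1p,&&\\
\tfrac1q&\ge\tfrac1{3p},&\tfrac1q&\ge\tfrac3p-2,\\
\tfrac1q&\ge\tfrac1p-\tfrac1{d+1},&&\\
\tfrac1q&\ge\tfrac{d_R+1}{2d_R+1}\tfrac1p-\tfrac1{2d_R+1},&
\tfrac1q&\ge\tfrac{2d_R+1}{d_R+1}\tfrac1p-1,\\
\tfrac1q&\ge\tfrac{h+1}{h+2}\tfrac1p-\tfrac1{h+2},&
\tfrac1q&\ge\tfrac{h+2}{h+1}\tfrac1p-\tfrac2{h+1},\\
\tfrac1q&\ge\tfrac1p-\tfrac1h.&&
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The equivalence of (ii) and (iii) is the main theorem of \cite{Sch}. By real
interpolation it gives (i) except at the off-diagonal vertices of the polygon.
Our argument includes those vertices.
\end{remark}

\section{Reformulation}

From now on $\varphi$ is as in Theorem \ref{main}. If $\varphi$ is homogeneous,
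we take $\kappa_1=\kappa_2$. If not, two of its monomials determine
$\kappa=(\kappa_1,\kappa_2)$. Thus $\kappa_2/\kappa_1=r/s$ with $r,s$ coprime,
and $r=s=1$ exactly when $\varphi$ is homogeneous. Each variable occurs in some
monomial of $\varphi$, and that monomial has degree at least two, so
$\kappa_1,\kappa_2<1$. Set $d_h:=1/(\kappa_1+\kappa_2)$.

A polynomial $P\neq0$ has \emph{$\kappa$-degree} $e$ if all its exponents lie on
the line $\kappa\cdot\alpha=e$. Adjacent lattice points on this line differ by
$(-r,s)$, so, as in \cite{IM},
\begin{equation}\label{factor}
P=Ct_1^{\nu_1}t_2^{\nu_2}\prod_j(t_2^s-\lambda_jt_1^r)^{N_j},
\qquad \lambda_j\in\C\setminus\{0\}\text{ distinct}.
\end{equation}

\begin{lemma}\label{newton}
Factor $\varphi$ as in \eqref{factor}, and let $A_i$ be the multiplicity of
$t_i$ in $\varphi_{Ri}$. Then
\[
d=\max\{d_h,\nu_1,\nu_2\},\quad d_R=\max\{d,A_1,A_2\},\quad
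h=\max\big(\{d\}\cup\{N_j:\lambda_j\in\R\}\big).
\]
Every real linear factor of $\varphi$ has multiplicity at most $d$.
\end{lemma}

\begin{proof}
The first formula holds because
$\cN(\varphi)=\{\alpha_1\ge\nu_1,\ \alpha_2\ge\nu_2,\ \kappa\cdot\alpha\ge1\}$.
It implies the third and, with linear adaptedness, the last assertion. Passing
to $\varphi_{R2}$ deletes at most the monomial with the highest power of $t_1$.
This leaves $d_h$ and $\nu_1$ unchanged and replaces $\nu_2$ by $A_2\ge\nu_2$.
Hence $d(\varphi_{R2})=\max\{d,A_2\}$, and likewise for $\varphi_{R1}$.
\end{proof}

Write $\delta:=\frac1p-\frac1q$. Condition (iii) says that both $(p,q)$ and the
dual pair $(q',p')$ satisfy
\begin{gather}
\delta\ge0,\qquad \tfrac1p\le\tfrac3q,\qquad (d+1)\delta\le1,\label{C1}\\
\tfrac{d_R+1}p-\tfrac{2d_R+1}q\le1,\qquad
\tfrac{h+1}p-\tfrac{h+2}q\le1,\qquad h\delta\le1.\label{C2}
\end{gather}

\section{Overview and Outline}\label{S:overview}

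Clearly (i) implies (ii). After two algebraic lemmas in Section \ref{S:algebra},
we show in Section \ref{S:necessary} that (ii) implies (iii), using the examples
of \cite{DZ,Sch}. The rest of the paper proves that (iii) implies (i).

Section \ref{S:decomposition} reduces matters to a thin sector around one orbit
of the dilations. Section \ref{S:weighted} shows that a weighted average over a
graph is bounded as soon as the gradient does not concentrate in small
parallelograms. This criterion is not ours. It is a version of Gressman's
testing conditions \cite{G2,G3}, which build on \cite{Obe,G1}. We give a direct
proof, combining Oberlin's multilinear change of variables with the H\"older
argument familiar from Carlson's inequality.

Section \ref{S:3p} treats the line $q=3p$. The main observation is that along an
orbit where $\partial_1\varphi\,\partial_2\varphi$ vanishes,
$\omega:=\det D^2\varphi$ vanishes to order exactly one less. The criterion then
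reduces to integrating $|\xi_1\xi_2|^{\gamma-1}$ over a parallelogram. No
logarithm appears, so no orthogonality is needed. Adapting Schwend's term, we
call an orbit \emph{twisted} if $\omega$ vanishes on it but
$\partial_1\varphi\,\partial_2\varphi$ does not. As he recognized, the gain there
comes from the curvature of the image of the orbit under $\nabla\varphi$. We
extract it with a single splitting, similar to the one used for fold
singularities in \cite{G2}.

Only two kinds of orbit require more, and over each of them the surface contains
a curved plane arc. Section \ref{S:2p} slices the surface parallel to that plane
and obtains weighted bounds on the line $q=2p$. Slicing is used in \cite{Sch} at
$(p,q)=(\frac32,3)$ in some of the subcases; with weights it applies to all of
them. Section \ref{S:conclusion} interpolates between the two lines.

\section{Notation}

Constants implied by $\lesssim$ and $\approx$ may depend on $\varphi$, the
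exponents and the sector under discussion. Restricted weak type $(p,q)$ means
$\langle\cT\chi_E,\chi_F\rangle\lesssim|E|^{1/p}|F|^{1/q'}$ for all sets of
finite measure. For a function $\psi$ on $U\subset\R^m$ and a weight $w\ge0$,
put
\[
\cT^\psi_wf(z):=\int_Uf\big(z-(t,\psi(t))\big)\,w(t)\,dt,\qquad z\in\R^{m+1}.
\]
We drop the superscript when $\psi=\varphi$, and write $\cT_R$ when $w=\chi_R$.
Each of these operators is conjugate to its adjoint by $z\mapsto-z$, so bounds
at $(p,q)$ and at $(q',p')$ are equivalent. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $\Phi:\R^l\to\R^l$ is a polynomial map and $g\ge0$, then
\[
\int(g\circ\Phi)\,|\det D\Phi|\le(\deg\Phi)^l\int g,
\]
by the area formula and B\'ezout's theorem. For an injective $C^1$ map on an
open set, the same holds with constant $1$.
\item[(F2)] For $2<q<\infty$, convolution with $|c|^{1/q-1}$ maps $L^{q/2}(\R)$
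to $L^q(\R)$ (Hardy--Littlewood--Sobolev).
\item[(F3)] If $\cT_{w_i}$ maps $L^{p_i}$ to $L^{q_i}$ for $i=0,1$, with finite
exponents, then $\cT_{w_0^{1-\theta}w_1^\theta}$ is bounded at
$(\frac1p,\frac1q)=(1-\theta)(\frac1{p_0},\frac1{q_0})
+\theta(\frac1{p_1},\frac1{q_1})$ for $0\le\theta\le1$. To see this, write
$f=(f^{p/p_0})^{1-\theta}(f^{p/p_1})^\theta$ for $f\ge0$ and apply H\"older's
inequality twice.
\end{enumerate}

\section{Algebraic Lemmas}\label{S:algebra}

Fix a point $t^*\ne0$. We choose linear coordinates in which its orbit
$\{(\sigma^{\kappa_1}t^*_1,\sigma^{\kappa_2}t^*_2):\sigma>0\}$ contains a point
$(1,\lambda)$.
\begin{itemize}
\item If $\varphi$ is not homogeneous, we only change signs and possibly
interchange the variables. This does not affect $d_h,d,d_R,h$.
\item If $\varphi$ is homogeneous, we take $t^*$ as the first basis vector, so
$\lambda=0$. When $\varphi(t^*)\ne0$, Euler's identity lets us take the second
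basis vector in the kernel of the differential of $\varphi$ at $t^*$. The number
$d$ keeps its original value. It still bounds $d_h$ and the multiplicity of
every real linear factor.
\end{itemize}
Let $g(\tau)$, $u(\tau)$, $v(\tau)$ be the values of $\varphi$,
$\partial_1\varphi$, $\partial_2\varphi$ at $(1,\tau)$. By our hypotheses, none
of them vanishes identically. Euler's identity gives
\begin{equation}\label{euler}
\kappa_1u=g-\kappa_2\tau g',\qquad v=g'.
\end{equation}
Let $n_1$, $n_2$, $T$ be the orders of vanishing of $u$, $v$, $\omega(1,\cdot)$
at $\lambda$, and put $n:=n_1+n_2$. If $\varphi$ is homogeneous, our coordinates
make $u(0)v(0)=0$, so $n\ge1$. We single out two cases, named after their
counterparts in \cite{Sch}.

\medskip
\noindent\textbf{Case (A):} $\varphi$ is not homogeneous, $\lambda=0$,
$g(0)\ne0$, and $g-g(0)$ vanishes at $0$ to order $A\ge2$.

\smallskip
\noindent\textbf{Case (N):} $\varphi$ is not homogeneous, $\lambda\ne0$, and $g$
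vanishes at $\lambda$ to order $N\ge2$.

\medskip
\noindent Lemma \ref{newton} gives $A=A_2\le d_R$ and $N\le h$.

We also note a consequence of \eqref{factor}. Suppose $P\ne0$ has
$\kappa$-degree $e$ and $P(1,\cdot)$ vanishes to order $l$ at $\lambda$. If
$\lambda\ne0$ or $s=1$, then $(t_2^s-\lambda^st_1^r)^l$ divides $P$, so
\begin{equation}\label{degree}
lr\kappa_1=ls\kappa_2\le e.
\end{equation}

\begin{lemma}\label{orders}
If $n\ge1$, then $T=n-1$. Moreover $n=A-1$ in Case (A), $n=2N-2$ in Case (N),
and $n\le2d-1$ in all other cases.
\end{lemma}

\begin{proof}
Since $d\ge d_h>\frac12$, we may assume $n\ge1$. Euler's identity for
$\partial_1\varphi$ and $\partial_2\varphi$ reads
\[
\kappa_1\partial_1^2\varphi(1,\tau)=(1-\kappa_1)u-\kappa_2\tau u',\qquad
\kappa_1\partial_1\partial_2\varphi(1,\tau)=(1-\kappa_2)v-\kappa_2\tau v'.
\]
Multiplying these by $v'$ and $u'$ respectively and subtracting, we get
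\[
\kappa_1\,\omega(1,\tau)=(1-\kappa_1)uv'-(1-\kappa_2)u'v.
\]
Hence $T=n-1$ provided that $Q:=(1-\kappa_1)n_2-(1-\kappa_2)n_1$ is nonzero. We
read off $n_1,n_2$ from \eqref{euler}.

Suppose $g$ vanishes to order $N\ge1$ at $\lambda\ne0$. Then $n_1=n_2=N-1$, so
$N\ge2$ and we are in Case (N). Here $Q=(\kappa_2-\kappa_1)(N-1)\ne0$.

Suppose $g$ vanishes to order $\nu\ge1$ at $\lambda=0$. Then $\nu\le d$, and
$\kappa_2\nu<1$ because $\varphi\ne Ct_2^\nu$. So $(n_1,n_2)=(\nu,\nu-1)$, whence
$n\le2d-1$ and $Q=-(1-\kappa_2\nu)-\kappa_1(\nu-1)<0$.

Finally, suppose $g(\lambda)\ne0$. Then exactly one of $n_1,n_2$ is nonzero, so
$Q\ne0$. If $\lambda=0$, then $n=n_2$. Either we are in Case (A) and $n=A-1$, or
$\varphi$ is homogeneous and $n\le\deg\varphi-1=2d_h-1$. If $\lambda\ne0$, apply
\eqref{degree} to the partial derivative that vanishes. This gives
\[
1\ge n\max\{\kappa_1,\kappa_2\}+\min\{\kappa_1,\kappa_2\}
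\ge\tfrac{n+1}2(\kappa_1+\kappa_2),
\]
and again $n\le2d_h-1$.
\end{proof}

\begin{lemma}\label{twistorder}
We have $\omega\not\equiv0$ and $d_h\ge1$. If $n=0$, then $\kappa_1\ne\kappa_2$
and $\frac23T\le2d_h-2$.
\end{lemma}

\begin{proof}
If $n=0$, then $\varphi$ is not homogeneous. If in addition $\lambda=0$, then
$g(0)g'(0)\ne0$, which forces $s=1$ by \eqref{factor}. Were $n=0$ on both
coordinate axes, we would therefore get $r=s=1$, a contradiction. So some orbit
has $n\ge1$, and $\omega\not\equiv0$ by Lemma \ref{orders}. The $\kappa$-degree
$2-2(\kappa_1+\kappa_2)$ of $\omega$ is then nonnegative, that is, $d_h\ge1$.

When $n=0$, we have just seen that $\lambda\neq0$ or $s=1$. Thus \eqref{degree}
applies to $\omega$ and gives $\frac{rs}{r+s}T\le2d_h-2$. As $(r,s)\ne(1,1)$, we
have $\frac{rs}{r+s}\ge\frac23$.
\end{proof}

\section{Necessary Conditions}\label{S:necessary}

Assume (ii). By duality it is enough to prove \eqref{C1} and \eqref{C2} for
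$(p,q)$. Take a compact set $\Omega\subset[-1,1]^2$ and an axis-parallel box $F$
centered at $0$, and set $E:=F-\Gamma(\Omega)$. Then $\cT\chi_E\ge|\Omega|$ on
$F$, so
\[
|\Omega|\,|F|^{1/q}\lesssim|E|^{1/p}.
\]
Letting $\epsilon\to0$ in each row below gives the inequality in its last
column.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\Omega&\text{sides of }F&|E|\lesssim&\text{conclusion}\\ \hline
{[-1,1]^2}&\epsilon^{-1},\epsilon^{-1},\epsilon^{-1}&\epsilon^{-3}&\delta\ge0\\
{[-1,1]^2}&\epsilon,\epsilon,\epsilon&\epsilon&\frac1p\le\frac3q\\
{[0,\epsilon^{\theta_1}]\times[0,\epsilon^{\theta_2}]}&
\epsilon^{\theta_1},\epsilon^{\theta_2},\epsilon^d&\epsilon^{d+1}&
(d+1)\delta\le1\\
{[0,1]\times[0,\epsilon]}&\epsilon^{d_R},\epsilon,\epsilon^{d_R}&
\epsilon^{d_R+1}&\frac{d_R+1}p-\frac{2d_R+1}q\le1\\
Z_\epsilon&\epsilon,\epsilon,\epsilon^h&\epsilon^{h+1}&
\frac{h+1}p-\frac{h+2}q\le1\\
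Z_\epsilon&1,1,\epsilon^h&\epsilon^h&h\delta\le1
\end{array}
\]

In the third row, $\theta_1\alpha_1+\theta_2\alpha_2=d$ is a supporting line of
$\cN(\varphi)$ at $(d,d)$, with $\theta_i\ge0$ and $\theta_1+\theta_2=1$. Thus
$|\Omega|=\epsilon$ and $|\varphi|\lesssim\epsilon^d$ on $\Omega$.

The fourth row is needed only if $d_R>d$, since otherwise its conclusion follows
from the third. By Lemma \ref{newton} and symmetry we may then assume $d_R=A_2$.
So $\varphi(t)=\varphi(t_1,0)+O(\epsilon^{d_R})$ on $\Omega$, and the points of
$-E$ satisfy $|z_1|\lesssim1$, $|z_2|\lesssim\epsilon$ and
$|z_3-\varphi(z_1,0)|\lesssim\epsilon^{d_R}$.

Likewise, the last two rows are needed only if $h>d$. Then $\varphi$ has a
factor $(t_2^s-\lambda_jt_1^r)^h$ with $\lambda_j$ real. As $r$ or $s$ is odd,
this factor vanishes on a compact smooth arc in $(-1,1)^2$. We let $Z_\epsilon$
be the closed $\epsilon$-neighborhood of the arc, so that
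$|Z_\epsilon|\approx\epsilon$ and $|\varphi|\lesssim\epsilon^h$ on
$Z_\epsilon$. \qed

\section{Decomposition}\label{S:decomposition}

In the coordinates of Section \ref{S:algebra}, put $k:=\kappa_2/\kappa_1$ and
$J:=1/\kappa_1=(k+1)d_h$. Note that $J>\max\{1,k\}$. For $t_1>0$, define
$x,y,\rho$ by
\[
t=\big(x,x^k(\lambda+y)\big),\qquad \rho:=x^{k+1},\qquad\text{so that}\qquad
dt=\rho\,\frac{dx}x\,dy.
\]
A polynomial $P$ of $\kappa$-degree $e$ satisfies
$P(t)=\rho^{ed_h}P(1,\lambda+y)$. Hence, for $0<|y|<\epsilon$ with
$\epsilon=\epsilon(\varphi,t^*)$ small,
\begin{equation}\label{sizes}
|\omega|\approx\rho^{2d_h-2}|y|^T,\qquad
|\partial_1\varphi\,\partial_2\varphi|\approx\rho^{2d_h-1}|y|^n.
\end{equation}

As $t^*$ varies, the sectors $\{x>0,\ |y|<\epsilon\}$ form an open cover of
$\R^2\setminus\{0\}$ by dilation invariant sets. By compactness of the unit
circle, finitely many suffice. A linear change of the variable $t$ does not
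affect boundedness. It is therefore enough to prove, assuming (iii), that
$\cT_R$ maps $L^p$ to $L^q$ for
\[
R:=\{0<x<C,\ 0<|y|<\epsilon\},
\]
where $C$ is an arbitrary constant and $\epsilon(\varphi,t^*)$ is as small as we
please. On $R$ we have $\rho\lesssim1$ and $|y|\lesssim1$.

\section{A Weighted Inequality}\label{S:weighted}

In this section, either $m=1$ and $\psi$ is a $C^2$ function on an open interval
$U$ with $\psi''$ nowhere zero, or $m=2$ and $\psi$ is a polynomial on $U=\R^2$.
Implied constants depend only on $q$ and, if $m=2$, on $\deg\psi$. The symbols
$\ell_1,\ell_2$ denote affine functions of the special forms
\[
\ell_1(\xi)=\xi_1-c,\qquad \ell_2(\xi)=\xi_2-c'\xi_1-c''.
\]
A \emph{cell} is a set
$K=\{\xi\in\R^m:|\ell_i(\xi)|\le\beta_i,\ 1\le i\le m\}$ with $\beta_i>0$. It is
an interval or a parallelogram with two vertical sides, and
$|K|=2^m\beta_1\cdots\beta_m$.

\begin{lemma}\label{testing}
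Let $m+2\le q<\infty$, $p=\frac q{m+1}$ and $\gamma=\frac1{q-m-1}$. Suppose that
\begin{equation}\label{test}
\int_{\{\nabla\psi\in K\}}w^{p'}\,dt\le B|K|^\gamma
\qquad\text{for every cell }K.
\end{equation}
Then $\|\cT^\psi_wf\|_q\lesssim B^{1/p'}\|f\|_p$.
\end{lemma}

\begin{proof}
We may assume that $B=1$ and that $f\ge0$ is a bounded Borel function with
compact support. Put $F_z(t):=f(z-(t,\psi(t)))^p$. For $t^0,\dots,t^m\in U$,
write $\xi^i:=\nabla\psi(t^i)$ and
$\Delta:=|\det(\xi^1-\xi^0,\dots,\xi^m-\xi^0)|$. Define
\[
I(z):=\int_{U^{m+1}}F_z(t^0)\cdots F_z(t^m)\,\Delta\,dt^0\cdots dt^m.
\]
The lemma follows from the two estimates
\begin{equation}\label{two}
\int I(z)\,dz\lesssim\|f\|_p^q,\qquad\qquad \cT^\psi_wf(z)^q\lesssim I(z).
\end{equation}

\emph{First estimate.} Write $z=(z',z_{m+1})$ and substitute $t^i=z'-\zeta^i$.
For fixed $\zeta^0,\dots,\zeta^m$, consider the map
\[
\Phi(z):=\big(z_{m+1}-\psi(z'-\zeta^i)\big)_{i=0}^m .
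\]
Then $F_z(t^i)=f(\zeta^i,\Phi_i(z))^p$. The rows of $D\Phi$ are $(-\xi^i,1)$, so
$|\det D\Phi|=\Delta$. If $m=2$, then $\Phi$ is polynomial. If $m=1$ and
$\zeta^0\ne\zeta^1$, then $\Phi$ is injective, because $\Phi_0-\Phi_1$ is a
strictly monotone function of $z'$. By (F1), the integral in $z$ is
$\lesssim\prod_i\int_\R f(\zeta^i,\tau)^p\,d\tau$. Now integrate in the
$\zeta^i$.

\emph{Second estimate.} Fix $z$, and write $F=F_z$ and $M=\int_UF<\infty$. We
may assume $M>0$ and $I(z)<\infty$. Let
\[
\alpha_i:=\inf_{\ell_i}\frac1M\int_UF\,|\ell_i(\nabla\psi)|\,dt,
\qquad 1\le i\le m.
\]
If $m=1$, then $\Delta=|\xi^1-\xi^0|$. If $m=2$ and $\xi_1^1\ne\xi_1^0$, then
$\Delta=|\xi^1_1-\xi^0_1|\,|\ell_2(\xi^2)|$, where $\ell_2$ is chosen to vanish
at $\xi^0$ and $\xi^1$. Integrating in $t^m,\dots,t^0$, in this order, we find
\begin{equation}\label{lower}
I(z)\ge M^{m+1}\alpha_1\cdots\alpha_m.
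\end{equation}
Given $\beta_i>\alpha_i$, choose $\ell_i$ with
$\int F|\ell_i(\nabla\psi)|\le M\beta_i$, and set
\[
\Lambda(t):=\max\Big\{1,\ \max_i|\ell_i(\nabla\psi(t))|/\beta_i\Big\}.
\]
Then $\int F\Lambda\le(m+1)M$. For $j\ge0$, the set $\{\Lambda\le2^{j}\}$ is the
preimage under $\nabla\psi$ of a cell of measure
$2^{m(j+1)}\beta_1\cdots\beta_m$. Since $p'/p=(m+1)\gamma$, \eqref{test} gives
\[
\int\Lambda^{-p'/p}w^{p'}\lesssim
\sum_{j\ge0}2^{-j(m+1)\gamma}\big(2^{jm}\beta_1\cdots\beta_m\big)^\gamma
\lesssim(\beta_1\cdots\beta_m)^\gamma.
\]
As $q/p=m+1$ and $q/p'=1/\gamma$, H\"older's inequality yields
\[
\Big(\int F^{1/p}w\Big)^q\le
\Big(\int F\Lambda\Big)^{m+1}\Big(\int\Lambda^{-p'/p}w^{p'}\Big)^{1/\gamma}
\lesssim M^{m+1}\beta_1\cdots\beta_m.
\]
Let $\beta_i\downarrow\alpha_i$ and use \eqref{lower}. This completes the proof
of \eqref{two}.
\end{proof}

\begin{corollary}\label{weights}
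For $m+2\le q<\infty$, we have $\|\cT^\psi_wf\|_q\lesssim\|f\|_{q/(m+1)}$ with
\[
w:=|\det D^2\psi|^{1-\frac{m+1}q}\,
|\partial_1\psi\cdots\partial_m\psi|^{\frac{m+2}q-1},
\]
where $w:=0$ at points with $\partial_1\psi\cdots\partial_m\psi=0$.
\end{corollary}

\begin{proof}
Here $w^{p'}=|\det D^2\psi|\,|\partial_1\psi\cdots\partial_m\psi|^{\gamma-1}$.
By (F1) for the map $\nabla\psi$, the left side of \eqref{test} is
$\lesssim\int_K|\xi_1\cdots\xi_m|^{\gamma-1}d\xi$. Since $0<\gamma\le1$, the
integral of $|\tau|^{\gamma-1}$ over any interval of length $2\beta$ is
$\lesssim\beta^\gamma$. Integrating in $\xi_m$ first, we obtain the bound
$(\beta_1\cdots\beta_m)^\gamma$, as required.
\end{proof}

For $q=m+2$ this is the affine estimate of \cite{G2}.

\section{The Line $q=3p$}\label{S:3p}

\begin{proposition}\label{first}
If $\max\{2d_h+2,\,n+3\}\le q<\infty$, then $\cT_R$ maps $L^{q/3}$ to $L^q$.
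\end{proposition}

Such $q$ satisfy $q\ge4$, by Lemma \ref{twistorder}. The proof has two parts.

\subsection{Untwisted orbits: $n\ge1$ or $T=0$}
Let $n\ge1$, so that $T=n-1$. Inserting \eqref{sizes} into Corollary
\ref{weights}, we see that for every $4\le q<\infty$,
\begin{equation}\label{w3}
\cT_w:L^{q/3}\to L^q\qquad\text{for}\qquad
w=\rho^{\frac{2d_h+2}q-1}\,|y|^{\frac{n+3}q-1}\chi_R.
\end{equation}
If $n=T=0$, the same holds with the power of $|y|$ omitted. In the range of
Proposition \ref{first} both exponents are nonpositive, so $w\gtrsim\chi_R$.

\subsection{Twisted orbits: $n=0$ and $T\ge1$}
We will show that every cell $K$ satisfies
\begin{equation}\label{twisted}
|\{t\in R:\nabla\varphi(t)\in K\}|\lesssim|K|^{1/(2d_h-1)}.
\end{equation}
Since $|R|<\infty$, the same bound then holds with the exponent
$\frac1{q-3}\le\frac1{2d_h-1}$, and Lemma \ref{testing} applies with $w=\chi_R$.

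First consider $S:=\{1\le\rho\le2,\ |y|<\epsilon\}$, where $dt\approx dx\,dy$.
We have
\[
\nabla\varphi=\big(x^{J-1}u(\lambda+y),\ x^{J-k}v(\lambda+y)\big),
\qquad |u|\approx|v|\approx1.
\]
For fixed $y$, this point moves along the curve
$|\xi_2|=c_y|\xi_1|^{(J-k)/(J-1)}$, with
$c_y\approx|\xi_1|\approx|d\xi_1/dx|\approx1$. The exponent is neither $0$ nor
$1$, since $J>k\neq1$. Hence $|d^2\xi_2/d\xi_1^2|\approx1$.

Suppose that the set of $x$ for which the point lies in $K$ has measure $\mu>0$.
Then $K$ contains three points of the curve whose first coordinates are mutually
$\gtrsim\mu$ apart. By the mean value theorem for divided differences, they span
a triangle of area $\gtrsim\mu^3$. As $K$ is convex, $\mu\lesssim|K|^{1/3}$.

We use this bound where $|y|\le\eta$. Where $|y|>\eta$, we use
$|\omega|\gtrsim\eta^T$ and (F1) for $\nabla\varphi$. With
$\eta^{T+1}=|K|^{2/3}$, the result is
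\[
|\{t\in S:\nabla\varphi(t)\in K\}|\lesssim\eta|K|^{1/3}+\eta^{-T}|K|
\approx|K|^{\gamma_0},\qquad \gamma_0:=\frac{T+3}{3T+3}.
\]
By Lemma \ref{twistorder},
\begin{equation}\label{gain}
\frac1{\gamma_0}=1+\frac{2T}{T+3}<1+\frac{2T}3\le2d_h-1.
\end{equation}
The dilation that multiplies $\rho$ by $2^j$ multiplies areas by $2^j$, and it
acts on $\nabla\varphi$ by a diagonal map of determinant $2^{j(2d_h-1)}$. So the
left side of \eqref{twisted} is
\[
\lesssim\sum_{j\in\Z}2^j\min\Big\{1,\big(2^{-j(2d_h-1)}|K|\big)^{\gamma_0}\Big\}.
\]
By \eqref{gain}, the terms decay geometrically on both sides of
$2^j\approx|K|^{1/(2d_h-1)}$. This proves \eqref{twisted}, and with it
Proposition \ref{first}. \qed

\section{The Line $q=2p$}\label{S:2p}

Put $L:=1$ in Case (A) and $L:=N$ in Case (N).

\begin{proposition}\label{second}
In Cases (A) and (N), for every $3\le q<\infty$,
\begin{equation}\label{w2}
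\cT_w:L^{q/2}\to L^q\qquad\text{for}\qquad
w=\rho^{\frac{d_h+1}q-1}\,|y|^{\frac Lq-1}\chi_R.
\end{equation}
\end{proposition}

\begin{proof}
We have $\Gamma=(x,\ x^k(\lambda+y),\ x^Jg(\lambda+y))$. In Case (A),
interchange the last two coordinates of $\R^3$. In both cases the surface then
has the form
\[
\big(x,\ x^aG(y),\ x^bH(y)\big),\qquad \{a,b\}=\{k,J\},\quad a\ne1,
\]
where $G,H$ are polynomials, $G(0)\ne0$, and $H$ vanishes to order $L$ at $0$.
We treat the half $y>0$ of $R$; the other half is identical.

Use $x$ and $c:=x^bH(y)$ as coordinates. This is possible because $H$ is
strictly monotone on $(0,\epsilon)$. For fixed $c$, the variable $x$ ranges over
an open interval $U_c$, and the section of the surface at height $c$ is the
graph of $\psi_c(x):=x^aG(y(x,c))$. Along this section,
\[
x\,\frac{dy}{dx}=V(y):=-b\,\frac{H(y)}{H'(y)},
\]
and $V$ is smooth near $0$ with $V(0)=0$. Therefore $\psi_c'=x^{a-1}G_1(y)$ and
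$\psi_c''=x^{a-2}G_2(y)$, where
\[
G_1:=aG+VG',\qquad G_2:=(a-1)G_1+VG_1'.
\]
Both $G_1(0)=aG(0)$ and $G_2(0)=a(a-1)G(0)$ are nonzero. For small $\epsilon$ we
thus have $|\psi_c'|\approx x^{a-1}$ and $|\psi_c''|\approx x^{a-2}$, uniformly
in $c$. By Corollary \ref{weights} with $m=1$, the operators
\[
S_cf(z'):=\int_{U_c}f\big(z'-(x,\psi_c(x))\big)\,x^{\frac{a+1}q-1}\,dx
\]
map $L^{q/2}(\R^2)$ to $L^q(\R^2)$, uniformly in $c$.

Next, $\rho^{d_h+1}|y|^L=x^{a+b+1}|y|^L\approx x^{a+1}|c|$, and
$dy/|y|\approx dc/|c|$ for fixed $x$. Consequently
\[
w\,dt=\big(\rho^{d_h+1}|y|^L\big)^{1/q}\,\frac{dx}x\,\frac{dy}{|y|}
\approx x^{\frac{a+1}q-1}|c|^{\frac1q-1}\,dx\,dc.
\]
Minkowski's inequality and the bound for $S_c$ now give
\[
\|\cT_wf(\cdot,z_3)\|_{L^q(\R^2)}\lesssim
\int_\R\|f(\cdot,z_3-c)\|_{L^{q/2}(\R^2)}\,|c|^{\frac1q-1}\,dc.
\]
Take the $L^q$ norm in $z_3$ and apply (F2).
\end{proof}

\section{Conclusion of the Proof}\label{S:conclusion}

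Assume (iii). We must show that $\cT_R$ maps $L^p$ to $L^q$. For $\delta=0$ this
is Minkowski's inequality. So let $\delta>0$ and, by duality,
$\frac1p+\frac1q\le1$.

It suffices to bound $\cT_R$ at some point $(\delta+\eta,\eta)$ of the Riesz
diagram with $0<\eta\le\frac1q$. Indeed, $(\frac1p,\frac1q)$ lies on the segment
from that point to its dual $(1-\eta,1-\eta-\delta)$, and (F3) applies.

\subsection{Outside Cases (A) and (N)}
Take $\eta=\delta/2$, which is at most $\frac1q$ by \eqref{C1}. By \eqref{C1}
and Lemma \ref{orders},
\[
1/\eta\ge2d+2\ge\max\{2d_h+2,\,n+3\}.
\]
Proposition \ref{first} gives the bound at $(3\eta,\eta)=(\delta+\eta,\eta)$.

\subsection{Cases (A) and (N)}
Let $\cD$ be the closed triangle with vertices $(0,0)$, $(\frac34,\frac14)$ and
$(\frac23,\frac13)$, with the origin removed. Define a linear function of
$(\frac1p,\frac1q)$ by
\[
\Theta:=\tfrac{A+1}p-\tfrac{2A+1}q\quad\text{in Case (A)},\qquad
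\Theta:=\tfrac{N+1}p-\tfrac{N+2}q\quad\text{in Case (N)}.
\]
On the line $q=3p$ we have $\Theta=\frac{n+3}q$, by Lemma \ref{orders}. On the
line $q=2p$ we have $\Theta=\frac Lq$. So \eqref{w3} and \eqref{w2} are the
instances, on two sides of $\cD$, of the single statement
\begin{equation}\label{final}
\cT_w:L^p\to L^q\qquad\text{for}\qquad
w=\rho^{(d_h+1)\delta-1}\,|y|^{\Theta-1}\chi_R.
\end{equation}
The exponents are affine in $(\frac1p,\frac1q)$, so (F3) extends \eqref{final}
to all of $\cD$. In particular, $\cT_R$ is bounded at each point of $\cD$ where
$(d_h+1)\delta\le1$ and $\Theta\le1$. For our value of $\delta$, the first
inequality follows from \eqref{C1}.

If $q\ge2p$, then $(\frac1p,\frac1q)\in\cD$. There $\Theta$ is nondecreasing in
$A$, respectively $N$. Since $A\le d_R$ and $N\le h$, \eqref{C2} gives
$\Theta\le1$.

If $q<2p$, take $\eta=\delta<\frac1q$. Then $3\delta<\frac1p+\frac1q\le1$, so
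$(2\delta,\delta)\in\cD$. At this point $\Theta=L\delta\le h\delta\le1$, by
\eqref{C2}.

This proves Theorem \ref{main}. \qed

\begin{thebibliography}{CDSS}

\bibitem[Chr]{Chr} M. Christ, \emph{Convolution, curvature, and combinatorics: a
case study}, Internat. Math. Res. Notices (1998), 1033--1048.

\bibitem[CDSS]{CDSS} M. Christ, S. Dendrinos, B. Stovall and B. Street,
\emph{Endpoint Lebesgue estimates for weighted averages on polynomial curves},
Amer. J. Math. \textbf{142} (2020).

\bibitem[DZ]{DZ} S. Dendrinos and E. Zimmermann, \emph{On $L^p$-improving for
averages associated to mixed homogeneous polynomial hypersurfaces in $\R^3$},
J. Anal. Math. \textbf{138} (2019), 563--595.

\bibitem[FGU]{FGU} E. Ferreyra, T. Godoy and M. Urciuolo, \emph{The type set for
homogeneous singular measures on $\R^3$ of polynomial type}, Colloq. Math.
\textbf{106} (2006).

\bibitem[G1]{G1} P. T. Gressman, \emph{On multilinear determinant functionals},
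Proc. Amer. Math. Soc. \textbf{139} (2011); arXiv:0911.1283.

\bibitem[G2]{G2} P. T. Gressman, \emph{Uniform sublevel Radon-like
inequalities}, J. Geom. Anal. \textbf{23} (2013); arXiv:1010.0661.

\bibitem[G3]{G3} P. T. Gressman, \emph{Testing conditions for multilinear
Radon-Brascamp-Lieb inequalities}, arXiv:2201.12201.

\bibitem[IM]{IM} I. A. Ikromov and D. M\"uller, \emph{On adapted coordinate
systems}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[ISS]{ISS} A. Iosevich, E. Sawyer and A. Seeger, \emph{On averaging
operators associated with convex hypersurfaces of finite type}, J. Anal. Math.
\textbf{79} (1999).

\bibitem[Obe]{Obe} D. M. Oberlin, \emph{Convolution with measures on
hypersurfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000).

\bibitem[Sch]{Sch} J. Schwend, \emph{Near optimal $L^p\to L^q$ estimates for
Euclidean averages over prototypical hypersurfaces in $\R^3$}, arXiv:2012.15789.

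\bibitem[Urc]{Urc} M. Urciuolo, \emph{Convolution operators with homogeneous
singular measures on $\R^3$ of polynomial type. The remainder case},
J. Inequal. Pure Appl. Math. \textbf{7} (2006), Article 89.

\end{thebibliography}

\end{document}
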